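\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dd}{\mathbf{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Counting perfect powers and polynomial values\\ in large gaps between consecutive primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a non-constant integer polynomial with positive leading coefficient, for instance $f(m)=m^k$. For any $c<1/8$, we show that there are $X^{1-o(1)}$ integers $m\in(X,2X]$ for which no prime lies within
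\[
c\,\frac{\log X(\log_2X)^2\log_4X}{(\log_3X)^2}
\]
of $f(m)$. We also bound the count from below for every shorter distance. In particular, for any $k$ and $\lambda$, a positive proportion of the powers $m^k$ have no prime within $\lambda\log m$.
\end{abstract}

\section{Introduction}

Let $G(X)$ be the largest gap between consecutive primes up to $X$. Rankin's 1938 bound\footnote{We write $\log_j$ for the $j$-fold iterate of the logarithm.}
\begin{equation}\label{Rankin}
G(X)\gg \frac{\log X\log_2X\log_4X}{(\log_3X)^2}
\end{equation}
from \cite{Ra} was improved only in its constant until 2014. In that year Ford, Green, Konyagin and Tao \cite{FGKT} and Maynard \cite{Ma} made the constant arbitrarily large, and the five authors then gained a factor $\log_3X$ in \cite{FGKMT}. In 2026 a ``tilted sieve'' gave $G(X)\gg\log X\log_2X/\log_4X$ (see \cite{Fr} for an account), and OpenAI \cite{O1} obtained
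\begin{equation}\label{record}
G(X)\gg\LL(X),\qquad\text{where}\quad \LL(X)=\frac{\log X(\log_2X)^2\log_4X}{(\log_3X)^2}.
\end{equation}
A second preprint \cite{O2} shows that, for each fixed $C$, a positive proportion of the gaps $p_{n+1}-p_n$ exceed $C\log p_n$.

Ford, Heath-Brown and Konyagin \cite{FHK} looked for long gaps around integers of a prescribed shape. They call $N$ \emph{prime avoiding with constant $c$} if its distance from the primes exceeds $c$ times the right side of \eqref{Rankin}, taken at $X=N$. They proved that for each $k$ infinitely many $k$-th powers are prime avoiding with some constant $c(k)>0$. Maier and Rassias extended this to $k$-th powers of primes \cite{MR1}, and later placed such powers in gaps of the length found in \cite{FGKMT}; see \cite{MR2}.

Our main purpose is to show that prime avoiding powers are plentiful. At the same time we lengthen the gaps to the order \eqref{record}, with an explicit constant, and we replace $m^k$ by an arbitrary polynomial. Fix $f\in\Z[t]$ of degree $k\ge1$ with positive leading coefficient, and put
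\[
N_f(X,y)=\#\{X<m\le 2X:\ f(m)+u\text{ is composite for all integers }|u|\le y\}.
\]

\begin{thm}\label{T1}
Let $0<c<1/8$ and $0<b<\frac1{4c}-2$. For all large $X$,
\[
N_f\big(X,c\LL(X)\big)\ge X\exp\Big(-\frac{\log X}{(\log_2X)^{b}}\Big).
\]
\end{thm}

Thus $X^{1-o(1)}$ of the values $f(m)$ with $X<m\le2X$ lie in gaps of length at least $(\frac1{4k}-o(1))\LL(p)$, where $p$ is the prime that begins the gap. Theorem \ref{T1} is the extreme case of the next result. As $N_f(X,y)$ is non-increasing in $y$, its two parts give a bound for every shorter length.

\begin{thm}\label{T2}
Let $0<\eps<1/8$. There is a constant $C_0=C_0(f,\eps)$ such that the following hold for all large $X$.
\begin{itemize}
\item[(i)] If $y=\lambda\log X$ with $C_0\le\lambda\le(\frac14-\eps)\log_2X$, then
\[
N_f(X,y)\ge X\exp\big(-e^{(4+\eps)\lambda}\big).
\]
\item[(ii)] If $y=\mu\log X\log_2X$ with $\mu\ge C_0$ and $y\le(\frac18-\eps)\LL(X)$, then
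\[
N_f(X,y)\ge X\exp\big(-y^{1-(1-\eps)\eta}\big),\qquad\text{where}\quad\eta=\frac{\log_2\mu}{4\mu\log\mu}.
\]
\end{itemize}
\end{thm}

By (i), for every $k$ and $\lambda$, the set of $m$ with no prime within $\lambda\log m$ of $m^k$ has positive lower density. Also, for every $k$ and \emph{every} $c>0$, the power $m^k$ is prime avoiding with constant $c$ for at least $X\exp(-(\log X)^{o(1)})$ integers $m\in(X,2X]$. These bounds are presumably far from sharp, since a Poisson model suggests the proportion $e^{-2\lambda/k}$ for fixed $\lambda$.

We do not improve the order of magnitude in \eqref{record}. Nor have we been able to remove the factor $1/k$ from the gap length $(\frac1{4k}-o(1))\LL(p)$. The count in Theorem \ref{T1} does, however, allow us to remove it for almost all real exponents.

\begin{thm}\label{T3}
For almost every real $\alpha>1$ and every $c<1/8$, there are infinitely many integers $m$ with no prime within $c\LL(m^\alpha)$ of $m^\alpha$.
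\end{thm}

The zero residue classes in our construction are those of the Erd\H{o}s--Rankin method. The truncated product of divisor sums in Section \ref{sec:main}, with coefficients proportional to $1/\log d$, is the device of \cite{O1}. Radomskii \cite{Rad} adapted it to polynomial congruences in order to find runs of composite values $f(m+1),\dots,f(m+L)$, and our local factors are the same as his. We prove all that we need about these weights.

Two things are new. First, \cite{O1} and \cite{Rad} fix $m$ modulo all the small primes, which costs a power of $X$ in the count. We leave these primes free and build them into the weight. Second, the fields defined by $f(t)+u$ vary with $u$. We control them by combining a theorem of Lemke Oliver and Smith \cite{LS} with Hilbert irreducibility in two parameters, and this makes the constants $1/8$ and $4$ independent of $f$.

\section{Sieve estimates}

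The letters $p,q$ are reserved for primes. We write $P^+(d)$ for the largest prime factor of $d$ and $\omega(d)$ for the number of its prime factors. Implied constants may depend on $f$ and on parameters described as fixed, except in Lemma \ref{FL}, where they are absolute.

\begin{lem}\label{FL}
There is an absolute constant $C$ with the following property. Let $\kappa\ge1$, $w\ge2$ and $v\ge C\kappa$. For each $p\le w$ choose $\kappa_p\le\min(\kappa,p-1)$ residue classes modulo $p$, and put $V=\prod_{p\le w}(1-\kappa_p/p)$. Then $V\ge(C\log w)^{-2\kappa}$, and any interval of length $H$ contains
\[
HV\big(1+O(e^{-v/2})\big)+O(w^{2v})
\]
integers lying in none of the chosen classes.
\end{lem}

\begin{proof}
Treating the primes $p\le2\kappa$ separately, we find that
\[
\prod_{w_1\le p<w_2}\Big(1-\frac{\kappa_p}p\Big)^{-1}\le K\Big(\frac{\log w_2}{\log w_1}\Big)^{2\kappa}\qquad(2\le w_1<w_2),
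\]
with $K=e^{O(\kappa)}$. This gives the bound for $V$. The fundamental lemma \cite[Lemma 6.8]{FI}, in dimension $2\kappa$, supplies upper and lower sieve weights of level $w^v$, bounded by $1$, with main terms $V(1+O(e^{18\kappa-v}K^{10}))$. The remainder for a modulus $d$ is at most $d$.
\end{proof}

\begin{lem}\label{smooth}
If $s\to\infty$ and $y^{1/s}\ge(\log y)^2$, then $\#\{d\le y:P^+(d)\le y^{1/s}\}\le y\,s^{-(1+o(1))s}$.
\end{lem}

\begin{proof}
See \cite{CEP}.
\end{proof}

\begin{lem}\label{BV}
For fixed $C\ge1$,
\[
\sum_{\substack{d\le Y^{1/4}\\ d\text{ squarefree}}}C^{\omega(d)}\max_{(a,d)=1}\Big|\pi(Y;d,a)-\frac{\Li(Y)}{\phi(d)}\Big|\ll\frac{Y}{(\log Y)^{10}}.
\]
\end{lem}

\begin{proof}
This is the weighted form of the Bombieri--Vinogradov theorem \cite[Lemma 3.5]{HR}.
\end{proof}

\section{Polynomial congruences and prime ideals}

In this section $f(0)=0$ and $y$ is large. Let $\rho_u(p)$ be the number of roots of $f(t)+u$ modulo $p$. Then
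\begin{equation}\label{rhobasic}
\rho_u(p)\ll1,\qquad \sum_{u\bmod p}\rho_u(p)=p .
\end{equation}
Let $\mathcal I$ be the set of integers $|u|\le y$ for which $f(t)+u$ is irreducible over $\Q$.

\begin{lem}\label{roots}
There are a constant $A=A(k)\ge2$ and a set $\EE\subseteq\mathcal I$ with $|\EE|\ll y^{5/6}$ such that
\begin{equation}\label{mertens}
\sum_{v<p\le v'}\frac{\rho_u(p)-1}{p}\ll\frac1{\log v}\qquad(v'\ge v)
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[(i)] $u\in\mathcal I$ and $\log v\ge y^\delta$, where $\delta>0$ is fixed;
\item[(ii)] $u\in\mathcal I\setminus\EE$ and $v\ge(\log y)^A$.
\end{itemize}
\end{lem}

The proof uses three known results. For a number field $K$, let $d_K$ be the absolute value of its discriminant and $\pi_K(v)$ the number of its prime ideals of norm at most $v$. The first result is \cite[Lemma 3.4]{FHK}.

\begin{lem}\label{PIT}
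For each $\zeta>0$ there is a $C(\zeta)>0$ such that, if $K$ has degree $k$ and $\log v\ge\max(10k(\log d_K)^2,\,d_K^{\zeta}/k)$, then
\[
\pi_K(v)=\Li(v)+O\big(v\exp(-C(\zeta)\sqrt{(\log v)/k}\,)\big).
\]
\end{lem}

The second is contained in \cite[Definition 1.8 and Theorem 1.9]{LS}. Here $\chi(p)$ is the value of $\chi$ at a Frobenius element of $p$, and is $0$ if $p$ ramifies.

\begin{lem}\label{LOS}
Fix $d\ge2$ and $0<\zeta<1$, and let $\Delta\ge3$. With $O(\Delta^{2\zeta})$ exceptions, the Galois extensions $M/\Q$ with $2\le[M:\Q]\le d$ and $d_M\le\Delta$ satisfy
\[
\sum_{p\le v}\chi(p)\ll\frac v{(\log v)^2}\qquad\big(v\ge(\log\Delta)^{2+d/(2\zeta)}\big)
\]
for every faithful irreducible character $\chi$ of $\operatorname{Gal}(M/\Q)$.
\end{lem}

The third is Cohen's quantitative form of Hilbert's irreducibility theorem \cite{Co}.

\begin{lem}\label{HIT}
Fix $R\in\Q[t,T,T']$, irreducible as a polynomial in $t$ over $\Q(T,T')$. Then $R(t,u,u')$ is reducible over $\Q$ for $O(y^{3/2}\log y)$ pairs of integers $|u|,|u'|\le y$.
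\end{lem}

\begin{proof}[Proof of Lemma \ref{roots}]
The case $k=1$ is trivial, so let $k\ge2$. By partial summation it is enough to prove
\begin{equation}\label{count}
\sum_{p\le v}(\rho_u(p)-1)\ll\frac v{(\log v)^2}
\end{equation}
in the stated ranges. We may ignore the $O(\log y)$ primes that divide the leading coefficient or the discriminant of $f+u$. Let $K$ be generated by a root of $f+u$, so that $d_K\le y^k$. For the remaining primes, $\rho_u(p)$ is the number of prime ideals of $K$ of norm $p$. Hence Lemma \ref{PIT} with $\zeta=\delta/k$ gives (i).

For (ii), let $\varpi_u$ be the permutation character of $\operatorname{Gal}(\overline\Q/\Q)$ acting on the roots of $f+u$. Then $\rho_u(p)=\varpi_u(p)$, and $\varpi_u-1$ is a sum of fewer than $k$ non-trivial irreducible characters. Each of them is a faithful character of $\operatorname{Gal}(M/\Q)$ for some Galois subfield $M\ne\Q$ of the splitting field, and $d_M\le d_K^{k!}\le y^{k\cdot k!}$. Apply Lemma \ref{LOS} with $d=k!$, $\Delta=y^{k\cdot k!}$ and $\zeta=1/(30k\cdot k!)$. We obtain a set of $O(y^{1/15})$ non-trivial irreducible characters such that \eqref{count} holds for $v\ge(\log y)^A$ unless $\varpi_u$ contains one of them. Let $\EE$ be the set of $u\in\mathcal I$ for which it does contain one.

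Fix one of these characters $\chi$, and let $\EE_\chi$ be the set of $u\in\mathcal I$ for which $\varpi_u$ contains $\chi$. If $u,u'\in\EE_\chi$, then $\langle\varpi_u,\varpi_{u'}\rangle\ge2$. The Galois action on pairs consisting of a root of $f+u$ and a root of $f+u'$ is therefore not transitive.

On the other hand, let $\vartheta_i$ and $\vartheta'_j$ be the roots of $f+T$ and $f+T'$, with $T,T'$ indeterminates. The rational function field $\Q(\vartheta_1,\vartheta_1')$ has degree $k^2$ over $\Q(T,T')$, and it has a primitive element $\vartheta_1+a\vartheta_1'$ with $a\in\Z$. Thus
\[
R(t,T,T')=\prod_{i,j}(t-\vartheta_i-a\vartheta'_j)
\]
is irreducible over $\Q(T,T')$. For $u,u'\in\EE_\chi$, each orbit of pairs yields a proper rational factor of $R(t,u,u')$. Lemma \ref{HIT} now gives $|\EE_\chi|^2\ll y^{3/2}\log y$, uniformly in $\chi$. So $|\EE|\ll y^{3/4+1/15}\log y\ll y^{5/6}$.
\end{proof}

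The primes up to $w_0=(\log y)^A$ will be accounted for by the non-negative weight
\[
W(u)=\prod_{p\le w_0}\frac{1-\rho_u(p)/p}{1-1/p}=\prod_{p\le w_0}\Big(1+\frac{1-\rho_u(p)}{p-1}\Big).
\]

\begin{lem}\label{Wlem}
We have $\sum_{|u|\le y}W(u)=(2+o(1))y$, and $\sum_{|u|\le y}W(u)^j\ll y$ for each fixed integer $j\ge1$. If $y^{1/2}\le x\le y$, then
\[
\sum_{\substack{0<|u|\le y\\P^+(|u|)>x}}W(u)\le(2+o(1))\frac{y}{\log x}\Big(\log\frac yx+O(1)\Big).
\]
\end{lem}

\begin{proof}
Write the factor at $p$ in $W(u)^j$ as $1+g_p(u)$. By \eqref{rhobasic}, $|g_p|\le C/p$ for some $C=C(f,j)\ge1$. The mean of $g_p$ modulo $p$ is $O(p^{-2})$, and it is $0$ when $j=1$. Let $d$ run over the squarefree integers with $P^+(d)\le w_0$, and put $g_d=\prod_{p\mid d}g_p$. Rankin's trick with exponent $1/\log w_0$ gives
\begin{equation}\label{tail}
\sum_{d>y^{1/8}}\frac{C^{\omega(d)}}d\le\exp\Big(-\frac{\log y}{8\log w_0}\Big)\prod_{p\le w_0}\Big(1+\frac{eC}p\Big)\ll(\log y)^{-10}.
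\end{equation}
Hence $W(u)^j=\sum_{d\le y^{1/8}}g_d(u)+O((\log y)^{-10})$. The sum of $g_d(u)$ over $|u|\le y$ is $2y$ times its mean, with an error $O(C^{\omega(d)})$. The first two assertions follow.

For the third, take $j=1$ and write $u=aq$, where $0<|a|\le y/x$ and $q\le Y=y/|a|$. Note that $Y\ge x\ge y^{1/2}$. By \eqref{tail} and Lemma \ref{BV},
\[
\sum_{q\le Y}W(aq)=\Li(Y)W^*(a)+O\big(Y(\log y)^{-10}\big),
\]
where $W^*(a)\ge0$ is the product over $p\le w_0$ of the mean of $1+g_p(ar)$ over the non-zero classes $r$ modulo $p$. From \eqref{rhobasic} we compute
\[
W^*(a)=\prod_{p\le w_0}\Big(1+\frac{\rho_0(p)-1}{(p-1)^2}\,(1-p\mathbf 1_{p\mid a})\Big)=\sum_{d\mid a}\gamma_d,
\]
say. Here $\sum_d\gamma_d/d=1$ and $\sum_d|\gamma_d|(\log2d)/d\ll1$. For $M\ge1$ the sum of $1/a$ over the positive multiples $a\le M$ of $d$ is $(\log M+O(\log2d))/d$. Therefore
\[
\sum_{0<|a|\le y/x}\frac{W^*(a)}{|a|}=2\log\frac yx+O(1).
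\]
Since $\Li(Y)\le(1+o(1))Y/\log x$, the lemma follows.
\end{proof}

\section{Main argument}\label{sec:main}

We may assume that $f(0)=0$. Indeed, replacing $f$ by $f-f(0)$ and $y$ by $y+|f(0)|$ multiplies $\lambda$ and $\mu$ by $1+O(1/\log X)$, and this is absorbed by decreasing $\eps$ in Theorem \ref{T2}. For $w_0\le z\le x\le y$ put
\[
Q=\prod_{z<p\le x}p,\qquad \Sigma=\frac Q{\phi(Q)}\sum_{\substack{|u|\le y\\(u,Q)=1}}W(u).
\]
The case $z=x$, in which $Q=1$, is allowed. Theorems \ref{T1} and \ref{T2} rest on the following lemma.

\begin{lem}\label{main}
Fix $0<\delta<1/100$. There is an $\ell_0=\ell_0(f,\delta)$ such that, if
\[
\ell_0\le\ell\le(1-2\delta)\log_2X,\qquad \log X\le y\le\ell^3\log X,\qquad Q\le X^\delta
\]
and $\Sigma\le(\frac12-8\delta)\,\ell\log X$, then
\[
N_f(X,y)\ge\frac XQ\exp(-7\ell e^\ell).
\]
\end{lem}

\begin{proof}[Deduction of Theorems \ref{T1} and \ref{T2}]
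Take $\delta=\eps/200$. For Theorem \ref{T2}(i), let $Q=1$ and $\ell=(4+\eps/2)\lambda$. Then $\Sigma=(2+o(1))\lambda\log X$ by Lemma \ref{Wlem}. So Lemma \ref{main} applies, and $7\ell e^\ell\le e^{(4+\eps)\lambda}$ when $\lambda$ is large.

For Theorem \ref{T2}(ii), let $o(1)$ refer to $\mu\to\infty$, and take
\[
x=y^{1-(1-\eps/2)\eta},\qquad s=\Big(1+\frac\eps8\Big)\frac{\log\mu}{\log_2\mu},\qquad z=y^{1/s},\qquad \ell=(1-2\delta)\log_2X.
\]
Since $\mu\le\log_2X$, we have $w_0\le z\le x$. As $\eta$ decreases with $\mu$, the upper bound on $y$ gives
\begin{equation}\label{yx}
\log(y/x)=(1-\eps/2)\eta\log y\ge(2+\eps)\log_3X .
\end{equation}
Thus $x=o(\log X)$, and $Q\le e^{2x}\le X^\delta$.

If $(u,Q)=1$, then $u\ne0$, and either $P^+(|u|)\le z$ or $P^+(|u|)>x$. By Lemma \ref{smooth} there are at most $y\mu^{-1-\eps/8+o(1)}$ integers $|u|\le y$ of the first kind. H\"older's inequality and Lemma \ref{Wlem}, with $j$ large, show that they contribute $O(y\mu^{-1-\eps/10})=o(\eta y)$ to $\sum W(u)$. Those of the second kind contribute at most $(2+o(1))(1-\eps/2)\eta y$, by Lemma \ref{Wlem} and \eqref{yx}. As $Q/\phi(Q)\le(1+o(1))s$, we get
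\[
\Sigma\le(2+o(1))(1-\eps/2)s\eta y\le\Big(\frac12-\frac\eps8\Big)\log X\log_2X\le\Big(\frac12-8\delta\Big)\ell\log X.
\]
For large $\mu$ we have $7\ell e^\ell\le y^{1-\delta}\le x$. Lemma \ref{main} then gives $N_f(X,y)\ge Xe^{-3x}$, and $3x\le y^{1-(1-\eps)\eta}$ by \eqref{yx}.

Finally, if $y=c\LL(X)$, then $\eta\log y\sim(\log_3X)/(4c)$. Hence
\[
y^{1-(1-\eps)\eta}=(\log X)(\log_2X)^{2-(1-\eps)/(4c)+o(1)},
\]
and Theorem \ref{T1} follows on taking $\eps$ small.
\end{proof}

The remainder of this section proves Lemma \ref{main}. From now on $o(1)$ refers to $\ell\to\infty$, which forces $X\to\infty$. Put
\begin{gather*}
n=e^\ell,\qquad w=X^{1/n},\qquad Z_0=w^{\ell^6},\qquad Z=X^{1/\ell^2},\qquad D=X^{1/2-3\delta},\\
J=\lfloor n/\ell^2\rfloor,\qquad \Lambda=e^{-\gamma}(\tfrac12-5\delta)\ell n,\qquad \Lambda_1=\ell^4n,
\end{gather*}
where $\gamma$ is Euler's constant. Then $\log w\ge(\log X)^{2\delta}\ge y^\delta$. So Lemma \ref{roots}(i) applies to the primes above $w$, and $w$ exceeds any fixed power of $y$ and of $n$.

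We shall count multiples $m$ of $Q$ in $(X,2X]$. If $(u,Q)>1$, then $f(m)+u$ has a prime factor at most $x$ and is composite. If $f+u$ is reducible over $\Q$, it is a product of two non-constant integer polynomials whose roots are $O(y)$, and again $f(m)+u$ is composite. It remains to give $f(m)+u$ a prime factor at most $Z$ for each $u$ in
\[
U=\{u\in\mathcal I:(u,Q)=1\}.
\]
We first work with the average $\E$ over all multiples $m$ of $Q$ modulo $\prod_{p\le Z}p$. Under this average the residues of $m$ modulo the primes $p\le Z$, $p\nmid Q$, are independent and uniform.

\medskip\noindent\textbf{The small primes.}
For $u\in U$ let $\theta_u(m)=1$ if $f(m)+u$ has no prime factor $p\le w$, and $\theta_u(m)=0$ otherwise. Put $\nu=\sum_{u\in U}\theta_u$. We claim that
\begin{equation}\label{nu}
\mathbb P\big(\nu\le(1-2\delta)\Lambda\big)\ge2\delta,\qquad \E\big[e^{\nu/2}\mathbf 1_{\nu>\Lambda_1}\big]\le e^{-n}.
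\end{equation}

Let $V_u=\prod_{2y<p\le w}(1-\rho_u(p)/p)$. By Lemma \ref{roots}, we have $V_u\ll y^\delta/\log w$ for all $u\in U$. For $u\in U\setminus\EE$ the same lemma gives $V_u\ll\log y/\log w$ and
\[
\E\theta_u=\prod_{\substack{p\le w\\p\nmid Q}}\Big(1-\frac{\rho_u(p)}p\Big)=(1+o(1))\,W(u)\,\frac Q{\phi(Q)}\,\frac{e^{-\gamma}}{\log w}.
\]
For $u\in\EE$ we use $\E\theta_u\le V_u$. Since $y^\delta|\EE|=o(\log X)$, we obtain
\[
\E\nu\le e^{-\gamma}(\tfrac12-7\delta)\ell n\le(1-4\delta)\Lambda.
\]
Markov's inequality gives the first part of \eqref{nu}.

Next, condition on $m$ modulo the primes up to $2y$. By Brun's sieve, the set $U_1$ of $u\in U$ for which none of these primes divides $f(m)+u$ has size $O(y/\log y)$. A prime $p>2y$ divides at most one of the numbers $f(m)+u$. So for $U'\subseteq U_1$, the conditional probability that $\theta_u=1$ throughout $U'$ is
\[
\prod_{2y<p\le w}\Big(1-\sum_{u\in U'}\frac{\rho_u(p)}p\Big)\le\prod_{u\in U'}V_u .
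\]
We have $\sum_{u\in U_1}V_u\ll y/\log w\le\ell^3n$. Expanding $e^\nu=\prod_u(1+(e-1)\theta_u)$, we deduce that $\E e^\nu\le\exp(O(\ell^3n))$. The second part of \eqref{nu} follows, as its left side is at most $e^{-\Lambda_1/2}\E e^\nu$.

\medskip\noindent\textbf{The coefficients.}
For $u\in U$ and squarefree $d$ with no prime factor up to $w$, let
\[
h_u(d)=\prod_{p\mid d}\frac{\rho_u(p)}{p-\rho_u(p)}.
\]
Let $\DD$ consist of $1$ and all such $d$ in $(Z_0,Z]$. Since $\log Z/\log w=n/\ell^2$, Lemma \ref{roots}(i) gives
\begin{equation}\label{hsum}
\sum_{w<p\le Z}h_u(p)\le\ell,\qquad\text{and hence}\qquad\sum_{d\in\DD,\ p\mid d}h_u(d)\le nh_u(p)\ll\frac np .
\end{equation}
Define
\[
B_u=\sum_{d\in\DD,\ d>1}\frac{h_u(d)}{\log d},\qquad a_u(1)=1,\qquad a_u(d)=-\frac1{B_u\log d}\quad(d\in\DD,\ d>1).
\]
We claim that
\begin{equation}\label{B}
B_u\ge(e^{-\gamma}+o(1))\frac{\ell}{\log w}.
\end{equation}
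Put $\sigma_0=1/\log Z_0$ and $\sigma_1=1/\log Z$. By \eqref{mertens} and partial summation, uniformly for $0<\sigma\le\sigma_0$,
\[
H(\sigma):=\sum_d\frac{h_u(d)}{d^\sigma}=\prod_{p>w}\Big(1+\frac{h_u(p)}{p^\sigma}\Big)\sim\prod_{p>w}\Big(1-\frac1{p^{1+\sigma}}\Big)^{-1}\sim\frac{e^{-\gamma}}{\sigma\log w}.
\]
The last step uses $\sigma\log w\le\ell^{-6}$. As $\sigma_0/\sigma_1=n/\ell^8$, the integral of $H$ over $[\sigma_1,\sigma_0]$ is asymptotic to $e^{-\gamma}\ell/\log w$. Now $\int_{\sigma_1}^{\sigma_0}d^{-\sigma}\,d\sigma$ is at most $1/\log d$ for all $d>1$. It is also at most $e\sigma_0d^{-\sigma_0}$ if $d\le Z_0$, and at most $\sigma_1d^{-\sigma_1}$ if $d>Z$. The integral of $H$ is therefore at most
\[
B_u+e\sigma_0H(\sigma_0)+\sigma_1H(\sigma_1)=B_u+O(1/\log w),
\]
which proves \eqref{B}. With $\beta=2\ell^{-7}$, we now have
\begin{equation}\label{aprop}
-\beta\le a_u(d)<0\quad(d>1),\qquad\sum_{d\in\DD}a_u(d)h_u(d)=0,\qquad\sum_{d\in\DD}a_u(d)^2h_u(d)\log d=\frac1{B_u}.
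\end{equation}
The first two relations show that $1\le\sum_{d\in\DD}a_u(d)^2h_u(d)\le1+\beta$.

\medskip\noindent\textbf{The weight.}
For $w<p\le Z$ let $\xi_{u,p}(m)$ be the indicator of $p\mid f(m)+u$, and put
\[
\psi_{u,p}=h_u(p)-(1+h_u(p))\,\xi_{u,p}.
\]
For $u\ne u'$ we have $\xi_{u,p}\xi_{u',p}=0$, and a direct calculation gives
\begin{equation}\label{moments}
\E\psi_{u,p}=0,\qquad\E\psi_{u,p}^2=h_u(p),\qquad\E\psi_{u,p}\psi_{u',p}=-h_u(p)h_{u'}(p).
\end{equation}
Let $\TT$ be the set of tuples $\dd=(d_u)_{u\in U}$ of pairwise coprime elements of $\DD$ whose product $|\dd|$ is at most $D$. Such a tuple involves at most $n$ primes and has at most $n/\ell^6$ entries greater than $1$. Write
\[
a(\dd)=\prod_ua_u(d_u),\quad h(\dd)=\prod_uh_u(d_u),\quad\psi_\dd=\prod_u\prod_{p\mid d_u}\psi_{u,p},\quad\theta_\dd=\prod_{u:\,d_u>1}\theta_u .
\]
For any real numbers $c(\dd)$ we have
\begin{equation}\label{orth}
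\frac12\sum_{\dd\in\TT}c(\dd)^2h(\dd)\le\E\Big(\sum_{\dd\in\TT}c(\dd)\psi_\dd\Big)^2\le2\sum_{\dd\in\TT}c(\dd)^2h(\dd).
\end{equation}
To see this, discard the tuples with $h(\dd)=0$, for which $\psi_\dd=0$. By \eqref{moments}, functions $\psi_\dd$ with different values of $|\dd|$ are orthogonal. A tuple with $|\dd|=r$ assigns a shift $u$ to each prime $p\mid r$. So the Gram matrix of the corresponding functions $\psi_\dd/\sqrt{h(\dd)}$ is a principal submatrix of $\bigotimes_{p\mid r}\Gamma_p$, where $\Gamma_p$ is the Gram matrix of the $\psi_{u,p}/\sqrt{h_u(p)}$ with $h_u(p)\ne0$. By \eqref{moments} the eigenvalues of $\Gamma_p$ are $1+O(y/w)$. There are at most $n$ factors, and $ny/w=o(1)$. This proves \eqref{orth}.

Now let
\[
F=\sum_{\dd\in\TT}a(\dd)\theta_\dd\psi_\dd,\qquad F_u=\sum_{\dd\in\TT,\ d_u=1}b_u(|\dd|)\,a(\dd)\theta_\dd\psi_\dd,
\]
where
\[
b_u(r)=\sum_{\substack{d\in\DD,\ d\le D/r\\(d,r)=1}}a_u(d)h_u(d).
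\]
If $f(m)+u$ has no prime factor up to $Z$, then $\theta_u=1$ and $\psi_{u,p}=h_u(p)$ for every $p$. Summing first over $d_u$ then gives
\begin{equation}\label{agree}
F(m)=F_u(m).
\end{equation}
By \eqref{aprop} we have $0\le b_u(r)\le1$. If $r=|\dd|\le D/Z$, the condition $d\le D/r$ is vacuous, and \eqref{aprop} and \eqref{hsum} give
\begin{equation}\label{bsmall}
b_u(r)=\sum_{d\in\DD,\ (d,r)>1}|a_u(d)|h_u(d)\ll\frac{n^2}w,\qquad\text{so that}\quad b_u(r)\le\frac1n .
\end{equation}
Our weight is
\[
M=\Big(1-\frac\nu{\Lambda_1}\Big)^{2J}M_0,\qquad M_0=\Big(1-\frac\nu{2\Lambda}\Big)F^2-\sum_{u\in U}\theta_uF_u^2 .
\]

\medskip\noindent\textbf{The mean of the weight.}
Let $\E'$ denote expectation conditional on $m$ modulo the primes up to $w$. The conditioning fixes the set $S=\{u:\theta_u=1\}$, of size $\nu$, and does not affect \eqref{orth}. Put
\[
\Pi=\prod_{u\in S}\sum_{d\in\DD}a_u(d)^2h_u(d),\qquad\text{so that}\quad 1\le\Pi\le e^{\beta\nu}.
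\]
By \eqref{orth}, both $\E'F^2$ and $\E'F_u^2$ are at most $2\Pi$. Hence in all cases
\begin{equation}\label{crude}
\E'M_0\ge-3\nu e^{\beta\nu}.
\end{equation}

Suppose that $\nu\le\Lambda$. Choose $d_u\in\DD$ at random, independently for $u\in S$, with probabilities proportional to $a_u(d)^2h_u(d)$, and put $d_u=1$ for $u\notin S$. A tuple $\dd$ supported on $S$ then has probability $a(\dd)^2h(\dd)/\Pi$. By \eqref{hsum}, the entries fail to be pairwise coprime with probability $O(y^2n^2/w)=o(1)$.

Let $\sigma=\delta/\log Z$. For $d\le Z$ we have $d^\sigma\le1+(1+\delta)\sigma\log d$. So by \eqref{aprop} the mean of $d_u^\sigma$ is at most $\exp((1+\delta)\sigma/B_u)$. By \eqref{B},
\[
(1+\delta)\sum_{u\in S}\frac1{B_u}\le(1+\delta+o(1))(\tfrac12-5\delta)\log X\le\log(D/Z)-\delta\log X .
\]
By Markov's inequality, $|\dd|>D/Z$ has probability at most $X^{-\sigma\delta}=\exp(-\delta^2\ell^2)\le n^{-2}$. It now follows from \eqref{orth} and \eqref{bsmall} that $\E'F^2\ge\Pi/3$ and $\E'F_u^2\le4\Pi/n^2$. Thus
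\begin{equation}\label{good}
\E'M_0\ge\Pi\Big(\frac16-\frac{4\Lambda}{n^2}\Big)\ge\frac17\qquad(\nu\le\Lambda).
\end{equation}

Put $\tau=2J/\Lambda_1\sim2\ell^{-6}$, so that $\beta=o(\tau)$ and $\tau\Lambda\asymp n/\ell^5$. The non-negative factor $(1-\nu/\Lambda_1)^{2J}$ is at least $e^{-(1-\delta)\tau\Lambda}$ for $\nu\le(1-2\delta)\Lambda$. It is at most $e^{-\tau\nu}$ for $\nu\le\Lambda_1$, and at most $e^{\tau\nu}$ for $\nu>\Lambda_1$. In the last range $3\nu e^{(\tau+\beta)\nu}\le e^{\nu/2}$. Combining \eqref{nu}, \eqref{crude} and \eqref{good}, we find that
\begin{equation}\label{mean}
\E M\ge\frac{2\delta}7e^{-(1-\delta)\tau\Lambda}-3\Lambda_1e^{-(\tau-\beta)\Lambda}-e^{-n}\ge e^{-\tau\Lambda}\ge e^{-n/\ell}.
\end{equation}

\medskip\noindent\textbf{Passing to the interval.}
Multiply out $M$ as a polynomial in the $\theta_u$ and $\xi_{u,p}$. Each monomial either vanishes identically or reduces to
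\[
\mathfrak m=\prod_{u\in U'}\theta_u\prod_{p\mid r}\xi_{u(p),p},
\]
where $|U'|\le2J+1+2n/\ell^6\le3J$ and $r\le D^2$ is a product of distinct primes in $(w,Z]$. We claim that
\begin{equation}\label{monomial}
\sum_{\substack{X<m\le2X\\Q\mid m}}\mathfrak m(m)=\big(1+O(e^{-\delta n/2})\big)\frac XQ\,\E\mathfrak m .
\end{equation}
The factors $\xi$ and the condition $Q\mid m$ confine $m$ to certain classes modulo $Qr$. On each class write $m=m_0+Qrj$, so that $j$ runs over an interval of length $H=X/(Qr)\ge X^{5\delta}$. The factors $\theta_u$ exclude $O(J)$ classes of $j$ modulo each $p\le w$, and none if $p\mid Q$. If they exclude every class for some $p$, both sides of \eqref{monomial} vanish. Otherwise apply Lemma \ref{FL} with $\kappa\asymp J$ and $v=\delta n$. Here $w^{2v}=X^{2\delta}$, while $V\ge\exp(-O(n\log_2X))\ge X^{-\delta}$. So the second error term is $O(HVX^{-2\delta})$, and \eqref{monomial} follows on summing over the classes.

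Let $M^*$ be obtained from the expansion of $M$ by replacing each coefficient by its absolute value. Since $|a(\dd)|\le1$ and $0\le b_u\le1$, we have $M^*\le2(1+\nu)^{2J+1}(F^*)^2$, where
\[
F^*=\sum_{\substack{S'\subseteq S\\|S'|\le J}}\ \prod_{w<p\le Z}(1+Y_{S',p}),\qquad Y_{S',p}=\sum_{u\in S'}\big(h_u(p)+(1+h_u(p))\xi_{u,p}\big).
\]
As $0\le Y_{S',p}\le2$, we get
\[
\E'(1+Y_{S',p})^2\le1+4\,\E'Y_{S',p}=1+8\sum_{u\in S'}h_u(p).
\]
There are at most $(1+\nu)^J$ sets $S'$. So \eqref{hsum} and Minkowski's inequality give $\E'(F^*)^2\le(1+\nu)^{2J}e^{8J\ell}$. Now $(1+\nu)^{4J+1}$ is at most $e^{O(J\ell)}$ if $\nu\le\Lambda_1$, and at most $e^{\nu/2}$ if $\nu>\Lambda_1$. By \eqref{nu}, it follows that $\E M^*\le e^{O(J\ell)}=e^{O(n/\ell)}$. Together with \eqref{mean} and \eqref{monomial}, this yields
\begin{equation}\label{total}
\sum_{\substack{X<m\le2X\\Q\mid m}}M(m)\ge\frac XQ\Big(e^{-n/\ell}-e^{-\delta n/2+O(n/\ell)}\Big)\ge\frac XQe^{-n}.
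\end{equation}

Finally, consider a term of this sum with $M(m)>0$. By \eqref{agree}, each $f(m)+u$ with $u\in U$ has a prime factor at most $Z$, so $m$ is counted by $N_f(X,y)$. Moreover $\nu<2\Lambda$ and $M(m)\le F(m)^2$. Each $f(m)+u$ is a positive integer of size $X^{O(1)}$, so it has $O(n)$ prime factors above $w$. By \eqref{hsum}, $\sum_{u\in S}\sum_p|\psi_{u,p}(m)|\ll\Lambda n\ll\ell n^2$. A tuple in $\TT$ involves at most $n$ pairs $(u,p)$, and therefore
\[
|F(m)|\le\Big(1+\sum_{u\in S}\sum_{w<p\le Z}|\psi_{u,p}(m)|\Big)^{n}\le n^{3n}.
\]
Thus every positive term in \eqref{total} is at most $e^{6\ell n}$, and there are at least $(X/Q)e^{-7\ell n}$ of them. This proves Lemma \ref{main}. \qed

\section{Real exponents}

We now prove Theorem \ref{T3}. It suffices to fix $0<c<c'<1/8$ and an integer $R\ge2$, and to treat $\alpha\in[1,R]$. Let $\mathcal G$ be the set of large integers $N$ with no prime within $c'\LL(N)$ of $N$. By Theorem \ref{T1} with $f(t)=t$, we have $|\mathcal G\cap(Y,2Y]|\ge Y^{1-o(1)}$.

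For large $X$, let $g$ be the indicator function of the set of real $v$ with $\lfloor\exp(e^v)\rfloor\in\mathcal G\cap[X/2,(2X)^R]$. This set is a union of $O(X^R)$ intervals of total length $O(1)$. Hence $\|g\|_2\ll1$ and $\widehat g(\xi)\ll X^R/|\xi|$. Put
\[
\Delta(v)=\sum_{X<m\le2X}g(v+\log_2m)-\int_X^{2X}g(v+\log_2t)\,dt .
\]
When $v=\log\alpha$, the sum counts the $m\in(X,2X]$ with $\lfloor m^\alpha\rfloor\in\mathcal G$. The integral is then at least $X^{1-o(1)}$, uniformly for $\alpha\in[1,R]$. We have $\widehat\Delta=\widehat g\,E$, where
\[
E(\xi)=\sum_{X<m\le2X}e^{2\pi i\xi\log_2m}-\int_X^{2X}e^{2\pi i\xi\log_2t}\,dt .
\]

If $|\xi|\le X^{1/2}$, then $E(\xi)\ll X^{1/2}$ by partial summation. If $X^{1/2}<|\xi|\le X^{2R+1}$, the integral is $O(X^{1/2}\log X)$. To bound the sum, choose $j\ge2$ with $X^{j-3/2}<|\xi|\le X^{j-1/2}$. The $j$-th derivative of $\xi\log_2t$ has order $\varrho=|\xi|X^{-j}/\log X$ on $[X,2X]$. Van der Corput's estimate \cite[Theorems 5.9, 5.11 and 5.13]{Ti} shows that the sum is
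\[
\ll X\varrho^{1/(2^j-2)}+X^{1-2^{2-j}}\varrho^{-1/(2^j-2)}\ll X^{1-\zeta}
\]
for some $\zeta=\zeta(R)\in(0,1/4)$. For $|\xi|>X^{2R+1}$ we use $E(\xi)\ll X$ and the decay of $\widehat g$. Plancherel's theorem now gives $\|\Delta\|_2^2\ll X^{2-2\zeta}$.

It follows that the set of $\alpha\in[1,R]$ for which no $m\in(X,2X]$ has $\lfloor m^\alpha\rfloor\in\mathcal G$ has measure $O(X^{-\zeta})$. Letting $X$ run over the powers of $2$ and applying the Borel--Cantelli lemma completes the proof. \qed

\bigskip
\noindent\textbf{Remark 1.} The position of the interval $(X,2X]$ entered the proof of Lemma \ref{main} only through the bounds $X<m\le X^{O(1)}$. So Theorems \ref{T1} and \ref{T2} hold equally for $m\in(X',X'+X]$ whenever $X\le X'\le X^B$, with $B$ fixed.

\medskip
\noindent\textbf{Remark 2.} The point from which $X$ counts as large is ineffective, because Lemmas \ref{BV} and \ref{PIT} depend on Siegel's theorem.

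\begin{thebibliography}{99}

\bibitem{CEP} E. R. Canfield, P. Erd\H{o}s and C. Pomerance, \emph{On a problem of Oppenheim concerning ``factorisatio numerorum''}, J. Number Theory \textbf{17} (1983), 1--28.

\bibitem{Co} S. D. Cohen, \emph{The distribution of Galois groups and Hilbert's irreducibility theorem}, Proc. London Math. Soc. (3) \textbf{43} (1981), 227--250.

\bibitem{FGKMT} K. Ford, B. Green, S. Konyagin, J. Maynard and T. Tao, \emph{Long gaps between primes}, J. Amer. Math. Soc. \textbf{31} (2018), 65--105.

\bibitem{FGKT} K. Ford, B. Green, S. Konyagin and T. Tao, \emph{Large gaps between consecutive prime numbers}, Ann. of Math. (2) \textbf{183} (2016), 935--974.

\bibitem{FHK} K. Ford, D. R. Heath-Brown and S. Konyagin, \emph{Large gaps between consecutive prime numbers containing perfect powers}, \texttt{arXiv:1411.6543}.

\bibitem{Fr} T. Freiberg, \emph{A tyro's approach to the tilted sieve: beyond the Erd\H{o}s--Rankin bound}, \texttt{arXiv:2609.28253}.

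\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro}, Amer. Math. Soc., Providence, 2010.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, London, 1974.

\bibitem{LS} R. J. Lemke Oliver and A. Smith, \emph{Faithful Artin induction and the Chebotarev density theorem}, \texttt{arXiv:2405.08383}.

\bibitem{MR1} H. Maier and M. Th. Rassias, \emph{Large gaps between consecutive prime numbers containing square-free numbers and perfect powers of prime numbers}, \texttt{arXiv:1504.01645}.

\bibitem{MR2} H. Maier and M. Th. Rassias, \emph{Large gaps between consecutive prime numbers containing perfect $k$-th powers of prime numbers}, \texttt{arXiv:1512.03936}.

\bibitem{Ma} J. Maynard, \emph{Large gaps between primes}, Ann. of Math. (2) \textbf{183} (2016), 915--933.

\bibitem{O1} OpenAI, \emph{Improved long gaps between primes}, preprint, 2026.

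\bibitem{O2} OpenAI, \emph{Positive lower density of large prime gaps}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Rad} A. Radomskii, \emph{Long intervals of consecutive composite values of polynomials}, \texttt{arXiv:2610.10762}.

\bibitem{Ra} R. A. Rankin, \emph{The difference between consecutive prime numbers}, J. London Math. Soc. \textbf{13} (1938), 242--247.

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\end{thebibliography}
\end{document}
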